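\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\def\Aut{\operatorname{Aut}}
\def\F{\mathbb{F}}\def\cO{\mathcal{O}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PSL{\mathrm{PSL}}\def\PGL{\mathrm{PGL}}
\def\GU{\mathrm{GU}}\def\PSU{\mathrm{PSU}}\def\PGU{\mathrm{PGU}}
\def\Sp{\mathrm{Sp}}\def\PSp{\mathrm{PSp}}\def\PCSp{\mathrm{PCSp}}
\def\POmega{\mathrm{P}\Omega}

\begin{document}

\title[Almost cyclic elements of arbitrary order]{Almost cyclic elements of arbitrary order in cross-characteristic representations of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix is almost cyclic if it is similar to the direct sum of a scalar matrix and a cyclic one. Di Martino, Pellegrini and Zalesski determined the cross-characteristic irreducible projective representations of almost simple groups of Lie type in which an element of prime-power order is almost cyclic. We remove the restriction on the order. Apart from $\PSL_2(q)$ and eighteen groups which already arise for prime-power orders, almost cyclic elements occur only in Weil representations. For Weil representations of degree greater than $250$ we determine all such elements, in every cross characteristic. They include infinite families of non-semisimple elements.
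\end{abstract}

\maketitle

\section{Introduction}

A square matrix over a field $\F$ is \emph{cyclic} if its minimum polynomial equals its characteristic polynomial. It is \emph{almost cyclic} if it is similar to the direct sum of a scalar matrix and a cyclic matrix. Reflections, transvections and matrices with simple spectrum are examples. We are concerned with the problem of recognising a finite irreducible linear group from the presence of one such matrix.

For groups of Lie type in cross characteristic, the problem has been solved for elements of prime-power order. Di Martino and Zalesski \cite{DMZ} treated semisimple elements in Weil representations, and Craven \cite{Cr} treated elements acting unipotently. Di Martino, Pellegrini and Zalesski \cite{DMPZ} obtained the general result. For elements of arbitrary order, the closest work is that of Katz and Tiep \cite{KT}, who classified the almost quasisimple \emph{complex} linear groups containing an element with \emph{simple spectrum}. Our theorem overlaps with theirs for cyclic matrices in characteristic $0$, and we claim no novelty in that case. For the defining characteristic, see \cite{Za} and its references.

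Here we allow all orders, all cross characteristics and all almost cyclic matrices. As in \cite{DMPZ}, isomorphic groups with different defining characteristics are regarded as different, and $\PSp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$, ${}^2F_4(2)'$ count as groups of Lie type. Put
\begin{multline*}
\mathcal L=\{\PSL_3(2),\PSL_3(4),\PSL_4(2),\PSU_3(3),\PSU_3(4),\PSU_4(2),\\
\PSU_4(3),\PSU_5(2),\PSp_4(2)',\PSp_4(3),\PSp_4(4),\PSp_6(2),\\
\POmega_8^+(2),{}^2B_2(8),G_2(2)',G_2(3),G_2(4),{}^2G_2(3)'\}.
\end{multline*}
These are exactly the groups of \cite[Theorem 9.1]{DMPZ}. (The group $\PSU_4(3)$ occurs there, although it is missing from the list in the introduction of that paper.)

To describe the elements, let $H$ be $\GU_n(q)$, or $\Sp_{2n}(q)$ with $q$ odd. Let $Z$ be its centre and $E$ its natural module. Given $g\in H$, write $E=E_1\perp\dots\perp E_k$, where the \emph{summands} $E_i$ are non-degenerate, $g$-stable and orthogonally indecomposable. The \emph{rank} $n_i$ is $\dim E_i$ in the unitary case and $\frac12\dim E_i$ in the symplectic case. Let $g_i$ be the restriction of $g$ to $E_i$, and let $C_i$ be the cyclic group induced on $E_i$ by $\langle g\rangle Z$. Write $J_j$ for a unipotent Jordan block of size $j$. We call $E_i$ \emph{good} if it appears in the following table.
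$$\begin{array}{l|c|c|c}
H& n_i& g_i& |C_i|\\\hline
\text{either type}& \text{any}&\text{irreducible}&q^{n_i}+1\\
\text{either type, $q$ prime}&2&\lambda J_2\in\GU_2(q)&q(q+1)\\
\text{unitary, } q=2&3&\lambda J_3&12\\
\text{symplectic, $q$ prime}&1&\pm J_2&2q\\
\text{symplectic, } q=3&2&\pm J_4&18
\end{array}$$
The summands in the first row are \emph{Singer} summands. We call $E_i$ \emph{split} if it is the sum of two totally isotropic irreducible $g$-submodules and $|C_i|=q^{n_i}-1$.

\begin{maintheo}
Let $L\notin\mathcal L$ be a finite simple group of Lie type, $L\ne\PSL_2(q)$. Let $1\ne g\in\Aut L$ have arbitrary order, and put $G=\langle L,g\rangle$. Let $\phi$ be an irreducible projective representation of $G$, non-trivial on $L$, over an algebraically closed field $\F$ whose characteristic $\ell\ge0$ is not the defining characteristic of $L$.

\smallskip\noindent{\rm (1)} If $\phi(g)$ is almost cyclic, then $L$ is $\PSL_n(q)$ or $\PSU_n(q)$ with $n\geq3$, or $\PSp_{2n}(q)$ with $n\ge2$ and $q$ odd, and the irreducible constituents of $\phi|_L$ are Weil representations.

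\smallskip\noindent{\rm (2)} Suppose that the constituents of $\phi|_L$ are Weil representations of degree greater than $250$. Then $\phi(g)$ is almost cyclic if and only if one of the following holds, where elements of $H/Z$ are replaced by preimages in $H$.
\begin{itemize}
\item[(a)] $L=\PSL_n(q)$ and $g$ generates a Singer subgroup of $\PGL_n(q)$.
\item[(b)] $g\in H$, $\langle g\rangle Z=\prod C_i$, and $E$ is a good summand or the sum of a Singer summand and a good summand.
\item[(c)] $g\in H$, $\langle g\rangle Z=\prod C_i$, and $E$ is a split summand or the sum of a split summand and a good summand $E_2$. In the latter case, either $H$ is unitary and $n_2=1$; or $H=\GU_n(2)$, $n_2=2$ and $\dim\phi=(2^n-1)/3$; or $H=\Sp_{2n}(3)$, $n_2=1$ and $\dim\phi=(3^n-1)/2$.
\item[(d)] $g\in\PCSp_{2n}(q)\setminus\PSp_{2n}(q)$, and either $g^2$ is as in {\rm(b)}, or $E$ is a split summand for $g^2$ and $\dim\phi=q^n-1$.
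\end{itemize}
\end{maintheo}

Thus composite orders produce no new exceptional group, but they do produce new kinds of elements. For prime-power orders and $L\notin\mathcal L$, the element $g$ is semisimple and $\phi|_L$ is irreducible \cite{DMPZ}. Both conclusions fail in general. For instance, when $q$ is an odd prime, (b) gives non-semisimple elements of order $q^n+q$ in $\PSp_{2n}(q)$, and in (d) the restriction $\phi|_L$ has two constituents. We do not list the elements of composite order for $L\in\mathcal L$, or for the finitely many Weil representations of degree at most $250$.

For (1) we take the prime-power case from \cite{DMPZ}, together with the idea of bounding $\dim\phi$ through generation by conjugates. Applying that idea to powers of $g$ improves the bound. For orthogonal groups we replace it by a commutator estimate. For (2), the main point is that a Weil module is nearly induced from a subgroup of $\langle g\rangle$ (Lemma \ref{toral}). This controls the Jordan form even when $\ell$ divides $|g|$.

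We treat in turn: (i) the linear, unitary and odd-characteristic symplectic groups (Section \ref{LUS}); (ii) ten small groups, using published character tables (Section \ref{small}); (iii) the other classical groups (Section \ref{orth}); (iv) the exceptional groups (Section \ref{exc}).

\begin{notation}
Throughout, $L,g,G,\phi,\ell$ are as in the Main Theorem, and $r$ is the defining characteristic. We write $V$ for the space of $\phi$, $d=\dim V$ and $N=|g|$. If $p$ is the least prime divisor of $N$, we put $N^*=N(1-1/p)$. For $x\in G$, $\nu(x)$ is the codimension of a largest eigenspace of $\phi(x)$, and $\alpha(x)$ is the least number of $L$-conjugates of $x$ generating a group containing $L$. The group of inner-diagonal automorphisms is $A_d$. The degree of the minimum polynomial of a matrix $h$ is $\deg h$. If $\ell=0$, an $\ell$-group is understood to be trivial.

The constituents of $\phi|_L$ are conjugate under $\Aut L$, so either all or none of them are Weil representations. We shall refute the following hypothesis:
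\begin{itemize}
\item[$(*)$] $\phi(g)$ is almost cyclic, $N$ is not a prime power, and $\phi|_L$ has no Weil constituent.
\end{itemize}
\end{notation}

\section{Preliminaries}

\subsection{Invariant factors}

Let $M$ be a finite-dimensional $\F[t]$-module with non-constant invariant factors $f_1,f_2,\dots$, where $f_{i+1}\mid f_i$. Put
$$\delta(M)=\sum_{i\ge2}(\deg f_i-1).$$
Then $t$ is almost cyclic on $M$ exactly when $\delta(M)=0$. In particular, $t$ is almost cyclic on $X\oplus X$ only if it is scalar on $X$. The $i$-th invariant factor of a subquotient $M'$ of $M$ divides $f_i$, so
\begin{equation}\label{def}
\delta(M')\le\delta(M)\le\delta(M')+\dim M-\dim M'.
\end{equation}
Induction from $\F[t^m]$ to $\F[t]$ replaces the invariant factors $f_i$ by $f_i(t^m)$.

\begin{lemma}\label{red}
The constituents of $\phi|_L$ are pairwise inequivalent. If there are $k>1$ of them, then $\phi(g)$ is almost cyclic if and only if $g^k$ is cyclic on a constituent. In that case $d\le N$.
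\end{lemma}

\begin{proof}
Since $G/L$ is cyclic, Clifford theory gives the first claim and shows that $V$ is induced from $\langle L,g^k\rangle$. Hence all invariant factors of $\phi(g)$ have degree at least $k$, and $\delta(V)=0$ if and only if there is just one.
\end{proof}

\subsection{Eigenspaces and dimension bounds}

If $x_1,\dots,x_k\in G$ generate a group containing $L$, then
\begin{equation}\label{gen}
d\le\nu(x_1)+\dots+\nu(x_k).
\end{equation}
Indeed, a common eigenvector would be fixed by a perfect cover of $L$. Also, if $y\in G$ permutes $l$ independent subspaces of dimension $c$ cyclically, they contribute at least $(l-1)c$ to $\nu(y)$.

\begin{lemma}\label{basic}
Suppose that $\phi(g)$ is almost cyclic. Let $m>1$ divide $N$, and put $x=g^{N/m}$.
\begin{itemize}
\item[(1)] $\nu(x)\le N(1-1/m)$, and so $d\le\alpha(x)N(1-1/m)$.
\item[(2)] If $\ell\nmid m$, at most one eigenvalue of $\phi(x)$ has multiplicity greater than $N/m$. If $m=\ell$, then $\phi(x)$ has at most $N/m$ Jordan blocks of size greater than $1$.
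\item[(3)] Let $m$ be prime, and let $x$ normalise an abelian $r$-subgroup $R$ of a cover of $L$ acting on $V$. Then the $R$-eigenspaces moved by $x$ have total dimension at most $N$.
\item[(4)] If $\ell\nmid m$ and the Brauer character of $V$ has absolute value at most $\beta$ on $\langle x\rangle\setminus\{1\}$, then $N\ge d-\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Scale the matrix $\gamma$ of $g$ so that $\gamma^N=1$ and $V$ is the sum of a trivial module and a quotient of $\F[t]/(t^N-1)$. The latter algebra is free of rank $N/m$ over $\F\langle\gamma^{N/m}\rangle$. This and \eqref{gen} give (1) and (2). If the total dimension in (3) is $s$, then $\nu(x)\ge(1-1/m)s$. In (4), $\nu(x)\ge(1-1/m)(d-\beta)$. Now apply (1).
\end{proof}

\begin{propo}\label{GS}
Let $x\in\Aut L$ have prime order.
\begin{itemize}
\item[(1)] {\rm\cite[Theorems 4.1, 4.2]{GS}} If $L$ is classical with natural module of dimension $D$, then $\alpha(x)\le D$, except for the following involutions: graph-field automorphisms of $\PSL_3(q)$ $(\alpha\le4)$; graph automorphisms of $\PSL_4(q)$ and $\PSU_4(q)$ $(\alpha\le6)$; involutions for $L=\PSp_4(q)$ $(\alpha\le5)$; symplectic transvections with $q$ even $(\alpha\le D+1)$.
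\item[(2)] {\rm\cite[Theorem 5.1]{GS}} If $L$ is exceptional of untwisted rank $l$, then $\alpha(x)\le l+3$, except that $\alpha(x)\le8$ for involutions when $L=F_4(q)$.
\end{itemize}
Moreover, $\alpha(y)\le3$ for every regular semisimple $y\in L$ {\rm\cite[Lemma 2.8]{DMZ}}.
\end{propo}

We write $d\le\alpha N^*$ for the inequality given by Lemma \ref{basic}(1) and Proposition \ref{GS} when $m$ is the least prime divisor of $N$. For classical groups it implies $d\le D(N-1)$ when $N\ge 6$.

\begin{propo}[\cite{GT,GMST,HM1,HM2}, {\cite[Table 5.3.A]{KL}}]\label{deg}
A non-trivial, non-Weil irreducible projective $\F$-representation of $L$ has degree at least $d_0$, as follows.
$$\begin{array}{l|l}
L&d_0\\\hline
\PSL_3(q)&(q-1)(q^2-1)/(3,q-1)\\
\PSL_4(q)&(q-1)(q^3-1)/(2,q-1)\\
\PSL_n(q),\ n\ge5&(q^{n-1}-1)\big((q^{n-2}-q)/(q-1)-1\big)\\
\PSU_3(q),\ 3\mid q+1&(q-1)(q^2+3q+2)/6\\
\PSU_3(q),\ 3\nmid q+1&(2q^3-q^2+2q-3)/3\\
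\PSU_4(q)&(q^2+1)(q^2-q+1)/(2,q-1)-1\\
\PSU_n(q),\ n\ge5&q^{n-2}(q-1)\lfloor(q^{n-2}-1)/(q+1)\rfloor\\
\PSp_{2n}(q)&(q^n-1)(q^n-q)/(2q+2)
\end{array}$$
For $\PSL_5(2)$, $\PSL_6(2)$, $\PSL_6(3)$, $\PSU_3(8)$ and $\PSU_6(2)$, these values are to be replaced by $94$, $217$, $6292$, $133$ and $56$.
\end{propo}

\section{Orders of elements in $\Aut L$}

\begin{propo}[{\cite[Theorem 2.16]{GMPS}}]\label{mu}
If $L$ is classical, then $N\le\mu$, where $\mu$ is as follows.
\begin{itemize}
\item[(1)] For $\PSL_n(q)$, $\mu=(q^n-1)/(q-1)$.
\item[(2)] For $\PSU_n(q)$ with $n$ odd, $\mu=q^{n-1}+q$ if $q$ is prime and $\mu=q^{n-1}-1$ otherwise. For $n$ even, $\mu=q^{n-1}+1$ if $q>2$ and $\mu=2^{n-1}+4$ if $q=2$.
\item[(3)] For symplectic and orthogonal groups of untwisted rank $l$, $\mu=\lfloor q^{l+1}/(q-1)\rfloor$.
\end{itemize}
\end{propo}

We also use a consequence of the Lang--Steinberg theorem, as in the proof of that result. If $\sigma$ is a Steinberg endomorphism of a connected group $X$ and $a\in X^{\sigma^k}$, then $(a\sigma)^k$ is $X$-conjugate to an element of $X^\sigma$. We call this \emph{descent}. Let $\tau$ denote the inverse-transpose automorphism of a linear or unitary group.

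\begin{lemma}\label{outer}
Let $L$ be $\PSL_n(q)$, $\PSU_n(q)$, or $\PSp_{2n}(q)$ with $q$ odd. Suppose that $g$ has order $k>1$ modulo $A_d$, and put $h=g^k$. Then one of the following holds.
\begin{itemize}
\item[(1)] $q=q_0^e$ with $e\ge2$. Either $L$ is symplectic, $k=e$ and $|h|\le q_0^{n+1}/(q_0-1)$, or $L$ is linear or unitary, $k\in\{e,2e\}$ and $|h|\le(q_0^n-1)/(q_0-1)$.
\item[(2)] $g\in A_d\tau$ and $|h|\le(2,n-1)\,q^{m+1}/(q-1)$, where $m=\lfloor n/2\rfloor$. If $|h|$ is a power of a prime other than $r$, then $|h|\le q^m+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $g\notin A_d\tau$. Apply descent to a suitable generator of $\langle g\rangle$. There are two adjustments. If $L$ is linear and $g$ involves $\tau$ and a field automorphism of odd order, use $\langle g^2\rangle$ instead. If $L$ is unitary and $k$ is even, work in $\mathrm{P\Gamma L}_n(q^2)$. It follows that $|h|$ is the order of an element of $\PCSp_{2n}(q_0)$, $\PGL_n(q_0)$ or $\PGU_n(q_0)$. The bounds of \cite[Section 2]{GMPS} give (1).

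If $g\in A_d\tau$, then $h$ is represented by a matrix $aa^{-T}$. This has determinant $1$ and is similar to its inverse. Its characteristic polynomial $f$ therefore lies in $\F_q[t]$, in the unitary case too. Each eigenvalue has order dividing some $q^i\pm1$ with $i\le m$, which gives the last claim.

Write $f=f_0$ for $n$ even and $f=(t-1)f_0$ for $n$ odd. Then $f_0$ is palindromic of degree $2m$, so it is the minimum polynomial of some $h_0\in\Sp_{2m}(q)$. If $n$ is even, $|h|$ divides the projective order of $h_0$. If $n$ is odd, $|h|$ divides $|h_0|$ for $r$ odd, since $1$ has even multiplicity in $f_0$ and odd multiplicity in $t^{|h_0|}-1$. For $r=2$ it divides $2|h_0|$. The projective order of $h_0$ is at most $q^{m+1}/(q-1)$, and (2) follows.
\end{proof}

\section{The linear, unitary and odd-characteristic symplectic groups}\label{LUS}

In this section $L$ is one of the groups in part (1) of the Main Theorem. We distinguish case (A), where $\phi|_L$ has no Weil constituent, from case (B), where its constituents are Weil representations.

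\subsection{Case (A)}

\begin{lemma}\label{A1}
If $(*)$ holds, then $L$ is one of $\PSL_3(3)$, $\PSL_4(3)$, $\PSU_3(5)$, $\PSU_6(2)$, $\PSp_4(5)$, $\PSp_4(7)$, $\PSp_6(3)$.
\end{lemma}

\begin{proof}
The inequality $d_0\le D(\mu-1)$ leaves the groups in the statement, those in Table \ref{T1}, and $\PSL_3(7)$, $\PSL_4(4)$, $\PSL_4(5)$, $\PSL_6(2)$.

\begin{table}[ht]
$$\begin{array}{c|c|c|c||c|c|c|c}
L&\mu&\alpha N^*\le&d_0&L&\mu&\alpha N^*\le&d_0\\\hline
\PSL_5(2)&31&75&94&\PSL_4(7)&400&800&1026\\
\PSU_3(8)&63&126&133&\PSL_4(9)&820&1640&2912\\
\PSU_3(11)&132&222&260&\PSU_4(5)&126&252&272\\
\PSU_3(17)&306&612&912&\PSU_4(7)&344&688&1074\\
\PSU_4(4)&65&208&220&\PSp_4(9)&91&225&288\\
\PSU_5(3)&84&250&324&\PSp_8(3)&121&480&780\\
\PSU_7(2)&66&308&320&&&&
\end{array}$$
\caption{Groups excluded by $d\le\alpha N^*$.}\label{T1}
\end{table}

In the left half of the table we have maximised $\alpha N^*$ over all non-prime-powers $N\le\mu$ whose prime factors divide $|\Aut L|$.

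Now let $q\le9$ be odd, and let $L$ be symplectic or $4$-dimensional. If $N$ is odd, then $g\in L$ and its semisimple part $s$ is non-trivial. The centre of $C_{A_d}(s)$ contains an involution, so $2N\le\mu$. Hence $N^*\le\mu/2$ whatever the parity of $N$. If $g^{N/2}$ is a graph automorphism, then $g\in A_d\tau$, and Lemma \ref{outer}(2) gives $6N^*\le2\mu$. This last remark also applies to $\PSL_4(4)$. We obtain the right half of the table, so every group in the table is excluded.

For the four remaining groups, the same estimates give the following.
\begin{itemize}
\item For $\PSL_6(2)$, $N=63$. Then $g$ is regular semisimple and $d\le3\cdot62<217$.
\item For $\PSL_3(7)$, $N=57$.
\item For $\PSL_4(4)$, $N=85$, as there is no element of order $75$.
\item For $\PSL_4(5)$, $N\ge124$. Then $g\in\PGL_4(5)$ by Lemma \ref{outer}, and $N\in\{124,156\}$.
\end{itemize}
Let $x\in\langle g\rangle$ have least prime order. Suppose that $g$ lies in exactly $k$ maximal subgroups of $G$, and choose a conjugate of $x$ outside each of them. Together with $g$ these generate $G$, so $d\le N-1+kN^*$ by \eqref{gen}.

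For $N=57,85,156$ the element $g$ is a Singer cycle, and $k=1$ by Kantor's theorem that proper overgroups of a Singer subgroup preserve an extension field structure \cite{Ka}. Thus $d\le94,152,233$, whereas $d_0=96,189,248$. For $N=124$, the maximal overgroups are the stabilisers of the fixed point and the fixed plane of $g$ \cite[Tables 8.8, 8.9]{BHR}. Thus $d\le247<248$.
\end{proof}

\begin{lemma}\label{A2}
Hypothesis $(*)$ fails for $\PSp_4(5)$, $\PSp_4(7)$ and $\PSp_6(3)$.
\end{lemma}

\begin{proof}
Let $R$ be the unipotent radical of the stabiliser of a maximal totally isotropic subspace. Its characters correspond to quadratic forms in $n$ variables. A non-trivial irreducible module affording only forms of rank at most $1$ is a Weil module \cite[Section 2]{GMST}. So $V$ affords a $\GL_n(q)$-orbit $\Omega$ of forms of rank at least $2$. Recall also that $N\le\mu/2$ if $N$ is odd.

Let $n=2$. Then $\Omega$ consists of the vectors in a $3$-space lying over the interior points, or over the exterior points, of a conic. Any plane misses at least $(q-1)(q^2-2q-1)/2$ of them, that is, $28$ for $q=5$ and $102$ for $q=7$. An involution of $\Aut L=\mathrm{SO}_5(q)$ fixes a singular point. Up to conjugacy it therefore normalises $R$ and acts non-trivially on it. By Lemma \ref{basic}(3), an even $N$ is at least $28$ or $102$ respectively.

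For $q=7$ it follows that $N$ is odd, and then $d\le4\cdot28<126$. For $q=5$ it follows that $N\in\{15,30\}$. The element $g^{N/5}$ is not regular unipotent, so it is conjugate into $R$. Since $\Omega$ is closed under scalars, this element has four eigenvalues of multiplicity at least $7$, contrary to Lemma \ref{basic}(2).

Let $L=\PSp_6(3)$. If $N$ is odd, then $N=15$ and $d\le60<78$. So $N$ is even. There are three classes of involutions in $\PCSp_6(3)$, of types $\Sp_2\times\Sp_4$, $\GL_3$ and $\GU_3$. In each case the involution stabilises a totally isotropic $2$-space $U$. For a suitable basis $u_1,u_2$ of $U$, it inverts the short root element $b=u_1u_2$ of the unipotent group $S^2U$.

Now $b$ is conjugate to a transvection of the Levi factor $\GL_3(3)$. A transvection fixes a form only if its centre lies in the radical. It therefore moves at least $\frac{12}{13}|\Omega|\ge72$ members of $\Omega$, and $\nu(b)\ge48$. Lemma \ref{basic}(3), applied to $\langle b\rangle$, gives $N\ge48>\mu$.
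\end{proof}

\subsection{Case (B)}

Throughout this subsection the constituents of $\phi|_L$ are Weil modules of degree $d_1>250$. We put $H=\GL_n(q)$ in the linear case, and $z=|Z|$. We recall the standard facts from \cite{Ge,GMST,GT,HM1}.

In the linear case, a Weil module is a composition factor, of codimension at most $2$, of a monomial $H$-module whose basis is indexed by the points of the projective space.

In the other cases, let $\cO$ be a complete discrete valuation ring of characteristic $0$ with residue field $\F$ and enough roots of unity. If $\ell=0$, take $\cO=\F$. The Weil lattice $W=W(E)$ is a faithful $\cO H$-lattice of rank $q^n$, and we write $\overline W$ for its reduction. For a character $\chi$ of $Z$, the reduction of the $\chi$-eigenlattice is a submodule of $\overline W$. We call it the \emph{$\chi$-piece} of $E$.
\begin{itemize}
\item[(W1)] Every Weil module is the restriction of a piece, for a suitable choice of $W$. Each piece has dimension $\lfloor q^n/z\rfloor$ or $\lceil q^n/z\rceil$.
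\item[(W2)] $W(E_1\perp E_2)=W(E_1)\otimes W(E_2)$.
\item[(W3)] $\mathrm{End}_\F(\overline W)$ is the permutation module on $E$, and $|\mathrm{tr}_W(h)|^2=|C_E(h)|$.
\item[(W4)] For the stabiliser of two complementary totally isotropic subspaces $Y,Y'$, the lattice $W$ is the permutation lattice on $Y$ twisted by a linear character.
\end{itemize}

\begin{lemma}\label{twofifths}
If $\phi(g)$ is almost cyclic and $\langle g\rangle\cap H/Z$ is not an $\ell$-group, then $N\ge2d/5$.
\end{lemma}

\begin{proof}
By Lemma \ref{red} we may assume $d=d_1$. Let $y\in H$ be a non-central $\ell'$-element. In the linear case, counting fixed points bounds the absolute value of its Brauer character by $d/q+4$. Otherwise (W3) gives the bound $z^{-1}\sum_{c\in Z}|C_E(cy)|^{1/2}$. This is at most $d/q+2$ in the unitary case and $d/\sqrt3+1$ in the symplectic case. All three bounds are less than $3d/5$, and Lemma \ref{basic}(4) applies.
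\end{proof}

\begin{lemma}\label{inner}
If $\phi(g)$ is almost cyclic, then $g\in A_d$.
\end{lemma}

\begin{proof}
Suppose not. We compare Lemma \ref{outer} with the lower bounds $d_1\ge\frac{q^n-1}{q-1}-2$, $\lfloor\frac{q^n}{q+1}\rfloor$ and $\frac{q^n-1}2$ for the three families.

In case (1) of that lemma, $N^*\le e|h|$ for linear and unitary groups, and $N^*\le(e-1)|h|$ for symplectic groups. This gives $\alpha N^*<d_1$ whenever $d_1>250$. The closest cases are $\PSL_5(4)$, with $310<339$, and $\PSU_6(4)$, with $756<819$.

In case (2), $N=2|h|$. If $h$ is not an $\ell$-element, Lemma \ref{twofifths} gives $d_1\le5(2,n-1)q^{m+1}/(q-1)$. This is false; the closest cases are $\PSU_4(7)$, $\PSU_{10}(2)$ and $\PSU_{11}(2)$. If $h$ is an $\ell$-element, then $d_1\le\alpha|h|$, where $|h|\le q^m+1$ is a prime power or $1$. This too is false. The closest cases are $\PSU_4(7)$, with $6\cdot49<300$, and $\PSU_{10}(2)$, with $330<341$.
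\end{proof}

\subsubsection{Linear groups}

\begin{lemma}\label{linear}
Let $g\in\PGL_n(q)$. Then $\phi(g)$ is almost cyclic if and only if $g$ generates a Singer subgroup.
\end{lemma}

\begin{proof}
Let $M$ be the monomial module having $V$ as a composition factor. A Singer cycle is cyclic on $M$, and hence on $V$.

Conversely, let $\phi(g)$ be almost cyclic, so that $\delta(M)\le2$ by \eqref{def}. Each cycle of $g$ on points gives a cyclic summand of $M$. A vector whose annihilator is the minimum polynomial of $g$ spans a point in a cycle $\Gamma$ of length $N$. The first invariant factor of $M$ has degree $N$. Hence $\sum(l-1)\le\delta(M)\le2$, where $l$ runs over the lengths of the other cycles. So $g$ moves at most four points outside $\Gamma$.

A non-scalar element of $\GL_b(q)$ moves at least $q^{b-1}-1$ points. Thus $N\ge4$, and $\Gamma$ is the only cycle of length $N$. The vectors with the above annihilator span the natural module, so this module is cyclic, generated by any point of $\Gamma$.

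If it were reducible, it would have a proper cyclic submodule of dimension $b\ge n/2$, disjoint from $\Gamma$. Then $q^{b-1}\le5$, which forces $d\le156$. So $g$ is irreducible, all its cycles have length $N$, and $\Gamma$ contains every point.
\end{proof}

\subsubsection{Unitary and symplectic groups}

Let $g\in H$. By Lemma \ref{red} and (W1), $V$ is a piece, say the $\chi$-piece. By \cite{Wa}, each summand $E_i$ has one of the following types, where $Q=q^a$.
$$\begin{array}{c|l|c|c|l}
\text{type}&g_i&n_i&c_i&\text{if $H$ is unitary}\\\hline
\mathrm U&\lambda J_j\in\GU_j(Q)&aj&(Q+1)Q^{j-1}&a\text{ odd}\\
\mathrm L&\lambda J_j\in\GL_j(Q)&aj&(Q-1)Q^{j-1}&a\text{ even}\\
\mathrm S&\pm J_{2j}\in\Sp_{2j}(q)&j&2q^j&\text{does not occur}
\end{array}$$
Here $z$ divides $|C_i|$, which divides $c_i$. Call $E_i$ \emph{full} if $|C_i|=c_i$, and \emph{toral} if $g_i$ is semisimple. The good summands are the full ones of types U and S. The split summands are the full toral ones of type L.

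By (W2), the tensor product of the $\chi_1$-piece of $E_1$ and the $\chi\chi_1^{-1}$-piece of $E_1^\perp$ embeds in $V$. As in \cite[Section 2]{DMZ}, this has the following consequence.
\begin{itemize}
\item[(W5)] If $g$ is almost cyclic on $V$ and is not cyclic on one of these two pieces, then it is scalar on the other.
\end{itemize}
The next three lemmas do not use the assumption on $d$.

\begin{lemma}\label{single}
Let $E=E_1$ be a single summand.
\begin{itemize}
\item[(1)] If $E$ is good, then $\overline W$ is a cyclic $\F C_1$-module, and $g$ is cyclic on each piece.
\item[(2)] If $E$ is neither good nor toral, then $g$ is cyclic on no piece.
\item[(3)] If $E$ is not toral, then $g$ is non-scalar on some piece.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A matrix is cyclic exactly when the dimension of its centraliser equals its size. By (W3) we need $C_1$ to have $q^n$ orbits on $E$. Sort the vectors by the length of the submodule they generate. In type U the number of orbits is
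$$1+\sum_{i=1}^j\frac{Q^{2i}-Q^{2i-2}}{(Q+1)Q^{i-1}}=Q^j.$$
In type S it is $1+\frac{q-1}2+\frac{q-1}2=q$ for $j=1$, and $1+1+1+3+3=9$ for $j=2$. Submodules of cyclic $\F C_1$-modules are cyclic, and $Z$ is scalar on each piece.

(2) It suffices that $|C_1|<z\lfloor q^n/z\rfloor$. The right side is $q^n-1$, except that it is $q^n-q$ for unitary $H$ with $n$ odd. In types L, S and U we have $|C_1|\le(Q-1)Q^{j-1}$, $\frac23q^n$ and $\frac34q^n$ respectively. The inequality follows, because $q^n\ge9$, and $q^{n-1}>4$ if $n\geq3$.

(3) Otherwise the unipotent part of $g$, an $\ell'$-element, would be scalar on each $Z$-eigenlattice of $W$. It would then be central in $H$.
\end{proof}

\begin{lemma}\label{fourfifths}
Let $h\in C_1\times\dots\times C_k$ act on $\overline W$. If $\deg h>\frac45q^n$, then $k=1$, the summand is full, and $h$ generates $C_1$.
\end{lemma}

\begin{proof}
The degree of a tensor product is at most the product of the degrees, so we may assume $k\le2$. In types U and L we have $c_i\le(1+1/q)q^{n_i}$.

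In type S, the unipotent element $u=J_{2j}$ has at most $\frac23q^j$ distinct eigenvalues on $\overline W(E_i)$. Indeed, $|u|\le\frac23q^j$ unless the summand is good. If $j=1$ and $q=r$, there are $(q+1)/2$ eigenvalues. If $j=2$ and $q=3$, the transvection $u^3$ has two eigenvalues, so $u$ has at most six.

Let $k=1$ and suppose that $|h|$ is a proper divisor of $c_1$. In types U and L, $|h|\le\frac34q^n$. In type S, either $|h|\le\frac23q^n$ or $h$ is a power of $u$. Both contradict the hypothesis.

Let $k=2$. Then $\deg h\le\mathrm{lcm}(c_1,c_2)\le c_1c_2/z$. For unitary $H$ this is at most $(q+1)q^{n-2}\le\frac34q^n$. So let $H$ be symplectic. Call a summand \emph{special} if it has type U with $Q=3$. For the other summands of type U or L, $c_i\le\frac65q^{n_i}$.
\begin{itemize}
\item If both summands have type S, or both are special, one $c_i$ divides the other, and $\deg h\le\frac23q^n$.
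\item If neither has type S and at most one is special, then $\deg h\le\frac12\cdot\frac43\cdot\frac65q^n=\frac45q^n$.
\item If only $E_2$ has type S, then $h^{c_1}$ is scalar on each eigenspace of $u$. So $\deg h\le\frac23c_1q^{n_2}$, which is at most $\frac45q^n$ unless $E_1$ is special.
\end{itemize}
Finally let $E_1$ be special and $E_2$ of type S, so $q=3$. If $n_1\ge2$, then $\mathrm{lcm}(c_1,c_2)\le c_1c_2/6=\frac49q^n$. If $n_1=1$, put $l=4\cdot3^{n-2}$. Then $h^l$ is trivial or a transvection. In the latter case it has just two eigenspaces, of dimensions $3^{n-1}$ and $2\cdot3^{n-1}$. Hence $\deg h\le3^{n-1}+l=\frac79q^n$.
\end{proof}

For $E'=0$, the next lemma is essentially contained in \cite[Section 3]{DMZ}. We take $W(0)$ to be the trivial lattice of rank $1$.

\begin{lemma}\label{toral}
Let $E=E_1\perp E'$, where $E_1$ is toral and $E'$ has rank $n'\ge0$. Put $m=|C_1|/z$ and $e=c_1/|C_1|$. Write $g^m=c\cdot(1,h)$ with $c\in Z$, so that $(1,h)$ generates the kernel of $\langle g\rangle Z\to C_1$. There are an $\F\langle g\rangle$-module $M$ and a piece $X$ of $E'$, twisted by a scalar, with the following properties.
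\begin{itemize}
\item[(1)] The invariant factors of $M$ are the $f_i(t^m)$, where the $f_i$ are those of $\chi(c)h$ on the sum of $e$ copies of $\overline W(E')$.
\item[(2)] If $E_1$ has type $\mathrm U$, then $V$ is a submodule of $M$ of codimension $\dim X$. If it has type $\mathrm L$, then $V\cong M\oplus X$ and $X$ embeds in $M$.
\item[(3)] If $g$ is almost cyclic on $V$, then
\begin{equation}\label{key}
(m-1)(eq^{n'}-\deg h)\le\lceil q^{n'}/z\rceil.
\end{equation}
In particular, $E_1$ is then full if $m\ge2$ and $E'\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T\supseteq C_1$ be the cyclic torus of order $c_1=Q\pm1$. In type L, (W4) gives $W(E_1)=\cO T\oplus\theta$ for a linear character $\theta$, and $\theta$ is also a pure sublattice of $\cO T$. In type U, Lemma \ref{single}(1) for a generator of $T$ and Nakayama's lemma show that $W(E_1)$ is a cyclic $\cO T$-lattice of rank $|T|-1$. It is therefore isomorphic to the kernel of a surjection $\cO T\to\theta$.

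Let $M$ be the reduction of the $\chi$-eigenlattice of $\cO T\otimes W(E')$. Let $X$ be the $\chi\theta^{-1}$-piece of $E'$, twisted by $\theta$. Tensoring the above with $W(E')$ and taking eigenlattices gives (2).

Decompose $\cO T$ according to the cosets of $Z$ in $T$. Each coset contributes one copy of $\overline W(E')$ to $M$. The element $g$ permutes these copies in $e$ cycles of length $m$, and $g^m$ acts on each as $\chi(c)h$. This proves (1).

By (1), $\delta(M)\ge(m-1)\sum_{i\ge2}\deg f_i$, which is the left side of \eqref{key}. If $\delta(V)=0$, then $\delta(M)\le\dim X$ by (2) and \eqref{def}. This proves (3).
\end{proof}

Taking $E'=0$, we see that every piece of a full toral summand has a cyclic submodule of dimension at least $m-1$, and some piece has one of dimension $m$.

\begin{lemma}\label{suff}
Let $E=E_1\perp E_2$, where $E_1$ is Singer or split and $E_2$ is zero or good. Suppose $\langle g\rangle Z=C_1\times C_2$, with $C_2=1$ if $E_2=0$.
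\begin{itemize}
\item[(1)] If $E_1$ is Singer, then $g$ is cyclic on $V$.
\item[(2)] If $E_1$ is split, then $g$ is almost cyclic exactly in case {\rm(c)} of the Main Theorem. For symplectic $H$, it is cyclic exactly when $E_2=0$ and $d=(q^n-1)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
In Lemma \ref{toral} we have $e=1$, and $h$ generates $C_2$. So $M$ and $X$ are cyclic by Lemma \ref{single}(1). This gives (1).

In (2), $V=M\oplus X$ contains $X\oplus X$. Thus $g$ is almost cyclic if and only if $\dim X\le1$, and cyclic if and only if $X=0$. Since $d=(q^n-q^{n_2})/z+\dim X$, the claims follow from (W1).
\end{proof}

\begin{lemma}\label{nec}
If $g$ is almost cyclic on $V$, then $E$ is a good summand or the hypotheses of Lemma \ref{suff} hold.
\end{lemma}

\begin{proof}
(I) Suppose that some toral summand $E_1$ has $m=|C_1|/z\ge4$. Apply Lemma \ref{toral}. By \eqref{key}, $e=1$, and we are done if $E'=0$.

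If $q^{n'}>5$, then \eqref{key} gives $\deg h\ge q^{n'}-\frac13\lceil q^{n'}/z\rceil>\frac45q^{n'}$. If $1<q^{n'}\le5$, then $m>40$ because $d>250$, and so $\deg h=q^{n'}$. By Lemma \ref{fourfifths}, $E'=E_2$ is a single full summand and $h$ generates $C_2$. Hence $\langle g\rangle Z=C_1\times C_2$.

If $E_2$ had type L, then $|C_2|<q^{n_2}$, so $g_2$ would fail to be cyclic on some piece. By (W5), $g_1$ would be scalar on a piece of $E_1$. This is impossible, since $m-1\ge3$. Thus $E_2$ is good.

\smallskip
(II) From now on, every toral summand has $|C_i|\le3z$. We first show that $g$ is not semisimple. If $E$ is a single toral summand, then $N\le3$. Otherwise Lemma \ref{toral}(3) shows that each toral summand is scalar or full. The non-scalar possibilities for $(q,|C_i|)$ are
\begin{equation}\label{tiny}
\begin{array}{ll}
(3,4),\ (5,4),\ (5,6),\ (7,6)&\text{for symplectic }H,\\
(2,9),\ (3,8),\ (4,15)&\text{for unitary }H.
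\end{array}
\end{equation}
So a semisimple $g$ would have $N\le12$ in the symplectic case and $N\le\max(15,q+1)$ in the unitary case. This contradicts $d\le\alpha N^*$ when $d>250$. Hence $r\mid N$, and Lemma \ref{twofifths} gives
\begin{equation}\label{big}
N\ge2d/5>100.
\end{equation}

\smallskip
(III) Suppose that some non-toral summand $E_1$ is not good. By Lemma \ref{single}(2) and (W5), $g$ is scalar on every piece of $E_1^\perp$. Therefore each $g_i$ with $i>1$ is scalar on every piece of $E_i$. By Lemma \ref{single}(3) and the remark after Lemma \ref{toral}, these $g_i$ are scalar on $E_i$.

Thus $N\le|C_1|$, and $N=|C_1|/z$ if $E=E_1$. If $E\ne E_1$, then $d\ge\frac23q^{n_1}-1$. In both cases \eqref{big} yields
$$|C_1|>\max(100,\,q^{n_1}/4).$$
The order of $J_j$ is the least power of $r$ which is at least $j$. In types U and L, the inequality $|C_1|>q^{n_1}/4$ therefore forces $|C_1|\le36$, unless $j=2$ and $Q=r$. For a summand of type S which is not good, it forces $|C_1|\le50$.

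So $j=2$ and $Q=q=r$. As $E_1$ is not good, $H$ is symplectic, $|C_1|\le q(q-1)$ and $q\ge11$. Now \eqref{big} forces $n=2$ and $E=E_1$. By (W3), the character has absolute value at most $(q+1)/2$ on the elements of order $r$ in $\langle g\rangle$. Lemma \ref{basic}(4) gives $|C_1|\ge(q+1)(q-2)$, so $E$ is full of type L.

By (W4), $V$ then contains the direct sum of two cyclic modules of dimensions $N$ and $(q-1)/2$. Since $\deg\phi(g)\le N$, we get $\delta(V)\ge(q-3)/2$, a contradiction.

\smallskip
(IV) Thus all non-toral summands are good, and $q$ is prime. The order $N$ divides the least common multiple of the $|C_i|$. By \eqref{tiny}, this is at most $60$ if $q\le5$, or if $q=7$ and $H$ is unitary. If $q=7$ and $H$ is symplectic, it is at most $168$, while $d\ge1200$. All these cases contradict \eqref{big}.

Hence $q\ge11$ and $N$ divides $q(q+1)$. By \eqref{big}, $H$ is $\Sp_4(q)$ or $\GU_3(q)$. In $\Sp_4(q)$, two summands would give $N\le2q<2d/5$, so $E$ is a good summand. In $\GU_3(q)$, the space $E$ is the sum of a Singer summand of rank $1$ and a good summand of rank $2$. By (W3) and Lemma \ref{basic}(4), $N\ge d-q\ge q^2-2q$. Hence $N=q(q+1)$, that is, $\langle g\rangle Z=C_1\times C_2$.
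\end{proof}

\section{Some small groups}\label{small}

The next lemma allows ordinary character values to be used even when $\ell$ divides $N$.

\begin{lemma}\label{test}
Let $\phi(g)$ be almost cyclic, let $p$ be an odd prime dividing $N$, and suppose that $x=g^{N/p}$ lies in $L$. Let $\psi$ be a $p$-rational ordinary character of a cover of $L$ whose centre has order prime to $p$, and lift $x$ to an element of order $p$. Suppose that a constituent of $\phi|_L$ has Brauer character $\psi$ or $\psi-1$. Then
$$N\ge\psi(1)-\psi(x),$$
except that $3$ must be subtracted from the right side if $p=\ell=3$ and the character is $\psi-1$.
\end{lemma}

\begin{proof}
In characteristic $0$, each primitive $p$-th root of unity is an eigenvalue of $x$ with multiplicity $a=(\psi(1)-\psi(x))/p$. If $\ell\ne p$, apply Lemma \ref{basic}(2).

If $\ell=p$, then $\psi$ is afforded by a lattice over an unramified extension of $\mathbb Z_p$. Over such a ring, the indecomposable $\langle x\rangle$-lattices have ranks $1$, $p-1$ and $p$, and each reduces to a single Jordan block. The reduction therefore has $a$ blocks of size at least $p-1$. Removing a trivial composition factor shortens one block by $1$, which makes it trivial only if $p=3$. Apply Lemma \ref{basic}(2) again.
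\end{proof}

\begin{table}[ht]
$$\begin{array}{c|c|c|l|l}
L&N\le&d\le&\psi(1)&\psi(1)-\psi(x)\ge\\\hline
\PSL_3(3)&12&18&16&15\\
\PSL_4(3)&40&80&26;\ 52,65&18;\ 45\\
\PSU_3(5)&30&45&28&25\\
\PSU_6(2)&36&132&56;\ 120&45;\ \text{not needed}\\
3.\Omega_7(3)&36&126&27&25\ \text{ for }p=5,7\\
\Sp_8(2)&30&135&35;\ 51,85,119,135&21;\ 45\\
\Omega_8^-(2)&30&120&34;\ 51,84&21;\ 45\\
{}^3D_4(2)&28&98&26;\ 52&21;\ 45\\
{}^2F_4(2)'&20&70&26,27&25\\
F_4(2)&40&160&52&45
\end{array}$$
\caption{Data for ten small groups under $(*)$.}\label{T2}
\end{table}

The row $3.\Omega_7(3)$ of Table \ref{T2} refers to the representations in which the central subgroup of order $3$ acts faithfully.

\begin{lemma}\label{ten}
Hypothesis $(*)$ fails in every row of Table \ref{T2}.
\end{lemma}

\begin{proof}
Element orders, power maps and character values are quoted from \cite{Atl}. The third column is the bound $d\le\alpha N^*$. By \cite{HM2} and the known decomposition matrices \cite{MAtl}, each non-Weil constituent within this bound has Brauer character $\psi$ or $\psi-1$, with $\psi(1)$ as listed. The last column refers to elements $x\in L$ of odd prime order $p\mid N$, and $\psi$ is $p$-rational for these primes. By Lemma \ref{red}, $\phi|_L$ is irreducible in every row.

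Lemma \ref{test} at once excludes $\PSL_3(3)$, ${}^2F_4(2)'$ and $F_4(2)$. It also excludes all but the smallest degree for $\PSL_4(3)$, $\Sp_8(2)$ and $\Omega_8^-(2)$.

\smallskip
1) $L=\PSU_3(5)$. The diagonal automorphism permutes the three modules of dimension $28$. So $|G:L|\le2$ and $N\le20<25$.

2) $L=\PSU_6(2)$. The modules belong to covers with centre of even order, which are not stable under an outer automorphism of order $3$. So $|G:L|\le2$, $N^*\le18$ and $d=56$. Lemma \ref{test} gives $N\ge45$.

3) $L=\PSL_4(3)$, $d=26$. Here $G\le L.2_2$, so $N\le20$. Elements of order $5$ have character value $1$, so Lemma \ref{test} leaves only $N=18$. Then $g^6$ is a transvection, with value $-1$, and $N\ge27$.

4) $3.\Omega_7(3)$. The outer automorphism inverts the centre, so $G=L$ and $N\le20$. Lemma \ref{test} leaves $N\in\{6,12,18\}$. For $x=g^{N/3}$ we have $|\psi(x)|\le9$, so two eigenvalues of $x$ have multiplicity at least $6$. Hence $N=18$ by Lemma \ref{basic}(2). But then $x$ is a long root element, $\psi(x)=0$, and all three multiplicities are $9$.

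5) $L=\Sp_8(2)$ or $\Omega_8^-(2)$. We have $G\le\Sp_8(2)$. Up to a linear character, $V$ is obtained from the $35$-dimensional module of $\Sp_8(2)$ by removing at most two one-dimensional factors. Let $\xi$ be its ordinary character. Then $\xi$ has values $14,5,2,-1$ on elements of order $3$, values $5,0$ on elements of order $5$, and value $0$ on elements of order $7$. Lemma \ref{test} leaves $N=24$ and $N=30$.

If $N=24$, then $\xi(g^8)=14$, and the centraliser of $g^8$ is $3\times\Sp_6(2)$. So $g^{12}$ is a fourth power in $\Sp_6(2)$, and $\xi(g^{12})=3$. Both its eigenvalues on $V$ have multiplicity at least $16>12$.

If $N=30$, then $\xi(g^6)=5$, and the centraliser of $g^6$ is $5\times\Sp_4(2)$. Its elements of order $3$ have values $14$ and $2$. Hence $\xi(g^{10})=14$ and $g^{15}$ is a transvection. Then $\xi(g^{15})=-21$, $\xi(g^5)=-6$ and $\xi(g^3)=-1$. So for $\ell\ne5$ the element $g^3$ has four eigenvalues of multiplicity $5>3$. For $\ell=5$ the element $g^5$ has two of multiplicity $6>5$. Each case contradicts Lemma \ref{basic}(2).

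6) $L={}^3D_4(2)$. Here $N\in\{6,12,14,18,21,24,28\}$. If $\psi(1)=52$, involutions have values $20$ and $-4$. So Lemma \ref{basic}(2) excludes even $N$, and Lemma \ref{test} excludes $N=21$.

Let $\psi(1)=26$. The values on $2A$ and $2B$ are $-6$ and $2$, so $N\ge18$ by Lemma \ref{basic}(2). Elements of order $3$ in $L$ have value $-1$. This excludes $N=18$, and also $N=21$ with $g\in L$. If $N=21$ and $g\notin L$, then $g^3\in7D$ has value $-2$, which is again excluded. If $N\in\{24,28\}$, then $g^{N/2}\in2A$. So $g^{N/4}$ has the eigenvalues $\pm\sqrt{-1}$, each with multiplicity $8>N/4$.
\end{proof}

\section{The even-characteristic symplectic groups and the orthogonal groups}\label{orth}

\begin{lemma}\label{sp46}
Hypothesis $(*)$ fails for $\Sp_4(q)$ and $\Sp_6(q)$ with $q$ even.
\end{lemma}

\begin{proof}
The inequality $d_0\le\alpha N^*$ leaves only $\Sp_4(8)$ with $N=65$ and $\Sp_6(4)$ with $N=85$. In both cases $g\in L$ is regular semisimple. So $d\le192<196$ or $d\le252<378$.
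\end{proof}

For the rest of this section, $L$ is $\POmega^\epsilon_D(q)$ with $D\ge7$, or $\Sp_D(q)$ with $q$ even and $D\ge8$. We exclude the cases in Table \ref{T2}. Then $V$ is a module for a cover of $L$ whose centre has order prime to $r$.

We use a theorem of Temmermans, Thas and Van Maldeghem \cite{TTV}: \emph{a non-trivial collineation of a polar space which maps no line to an opposite line fixes a geometric hyperplane pointwise}. For our groups such a collineation is an involution, induced by a reflection or a transvection. We call it a \emph{reflection} in both cases.

\begin{lemma}\label{comm}
Put $b=(q^3-q)q^{D-6}$, except that $b=114$ if $(D,q)=(10,2)$. Let $1\ne x\in G$ be a collineation of the polar space of $L$ which is not a reflection. Then $\nu(x)\ge b/3$, and $\nu(x)\ge3b/8$ if $r=3$.
\end{lemma}

\begin{proof}
Choose a line $U$ opposite to $xU$. The root subgroups attached to $U$ and $xU$ generate $\SL_2(q)$. This group acts on $S=U\oplus xU$ as on two copies of its natural module, and trivially on $S^\perp$. Take $u\ne1$ in the first root subgroup and put $y=xux^{-1}u^{-1}$. Then $\nu(y)\le2\nu(x)$. In $\SL_2(q)$, the element $y$ is neither central nor unipotent. So $|y|\ge3$, and $|y|\ge4$ if $r=3$.

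In the symplectic case, restrict $V$ to a subgroup $\Omega_D^+(q)$ containing this $\SL_2(q)$. We may thus assume that the space is orthogonal. Choose a hyperbolic plane $P\subseteq S^\perp$, and let $R$ be the unipotent radical of the stabiliser of a singular point of $P$. Then $R$ is abelian, and its character group is identified with $P^\perp=S\perp S'$. The characters occurring in $V$ include all non-zero vectors of some fixed norm.

For each value of the norm, at least $q^3-q$ vectors of $S$ lie in $y$-orbits of length $|y|$. Indeed, $S$ has $q^3-q$ vectors of each non-zero norm and $(q+1)(q^2-1)$ non-zero singular vectors. The vectors in shorter orbits lie in a single totally singular $2$-space. Since $|S'|=q^{D-6}$, at least $(q^3-q)q^{D-6}$ characters of $R$ on $V$ lie in orbits of length $|y|$. For $(D,q)=(10,2)$, the exact counts are $135-9$, $120-6$, $119-5$ and $136-10$. Hence $\nu(y)\ge(1-1/|y|)b$.
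\end{proof}

\begin{lemma}\label{O}
Hypothesis $(*)$ fails for these groups.
\end{lemma}

\begin{proof}
After applying triality if necessary, we may assume that $g^3$ is a collineation. If $g$ itself is not one, then $g^3$ is not a reflection, because its image in $\mathrm{Out}\,L$ commutes with an element of triality type. So Lemma \ref{comm} applies to $g$ or to $g^3$. Comparing it with $\nu(x)\le N-1\le\mu-1$ leaves four cases. In each we apply Lemma \ref{basic}(1) to a suitable divisor $m$ of $N$.

1) $(D,q)=(7,3)$, where $\nu(x)\ge27$. By \cite{Atl}, $N\in\{28,30,36\}$. Taking $m=4,3,3$ gives $\nu(x)\le24$.

2) $(D,q)=(8,3)$, where $\nu(x)\ge81$ and $82\le N\le121$. By determinants, a reflection is not the square of a collineation. So if $4\mid N$, we may take $m=2$, giving $\nu(x)\le60$. Elements of odd order in $\Aut L$ have order at most $41$ \cite{Atl}. This leaves $N=82$, and $m=41$ gives $\nu(x)\le80$.

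3) $(D,q)=(8,4)$, where $\nu(x)\ge320$ and $321\le N\le341$. The prime divisors of $N$ lie in $\{2,3,5,7,13,17,257\}$. So $N$ is divisible by one of $4,5,7,9,13$. Take $m=4,5,7,3,13$ respectively. Then $x$ is a power of $g^3$, and $\nu(x)\le\frac{12}{13}\cdot341<320$.

4) $(D,q)=(10,2)$, where $\nu(x)\ge38$ and $39\le N\le64$. Here $G\le\Sp_{10}(2)$, which has no element of order $50$, $55$, $62$ or $63$. So either $4\mid N$, or $3\mid N$ and $N\le54$. A transvection is not a square in $\Sp_{10}(2)$, since Jordan blocks of size $3$ come in pairs. Taking $m=2$ or $3$ gives $\nu(x)\le36$.
\end{proof}

\section{The exceptional groups}\label{exc}

\begin{lemma}\label{E1}
Hypothesis $(*)$ fails if $L$ is exceptional and not of type ${}^3D_4$.
\end{lemma}

\begin{proof}
The groups ${}^2F_4(2)'$ and $F_4(2)$ were treated in Lemma \ref{ten}. For the others we use the following bounds. Those for $d$ are from \cite[Table 5.3.A]{KL}. Those for $N$ follow from \cite[Table 2]{DMPZ}, except in the first two rows. There they are the largest element orders in $L$ \cite{GMPS,KS}, and descent shows that they also hold in $\Aut L$.
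$$\begin{array}{l|c|c}
L&N\le&d\ge\\\hline
{}^2B_2(q),\ q\ge32&q+\sqrt{2q}+1&(q-1)\sqrt{q/2}\\
G_2(q),\ q\ge5&q^2+q+1&q(q^2-1)\\
{}^2G_2(q),\ q\ge27&(q+\sqrt{3q}+1)\log_3q&q(q-1)\\
{}^2F_4(q),\ q\ge8&q^3&q^4(q-1)\sqrt{q/2}\\
F_4(q),\ q\ge3&2q^5&q^6(q^2-1)\\
E_6(q),\ {}^2E_6(q)&2q^7&q^9(q^2-1)\\
E_7(q)&2q^8&q^{15}(q^2-1)\\
E_8(q)&3q^9&q^{27}(q^2-1)
\end{array}$$
These contradict $d\le\alpha N^*$, except possibly for ${}^2B_2(32)$, $G_2(5)$, $E_6(2)$ and ${}^2E_6(2)$. In the first two cases $N^*\le20$ and $N^*\le15$, because $N$ is not a prime power. So $d\le100<124$ and $d\le75<120$. The largest element orders in $E_6(2)$ and ${}^2E_6(2)$ are $126$ and $35$, and their outer automorphism groups are $C_2$ and $S_3$. Hence $N^*\le126$ and $d\le1134<1536$.
\end{proof}

\begin{lemma}\label{E2}
Hypothesis $(*)$ fails for $L={}^3D_4(q)$.
\end{lemma}

\begin{proof}
By Lemma \ref{ten} we may assume $q=r^f\ge3$. We have $q^5-q^3\le d\le7N^*$. By \cite{GZ}, the element orders of $L$ are the divisors of
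$$q^4-q^2+1,\qquad(q^3\pm1)(q\mp1),\qquad r(q^3\pm1),$$
together with those of $4(q^2\pm q+1)$ and $8$ if $r=2$, and of $r^2$ if $r\in\{3,5\}$. Let $k=|G:L|$, a divisor of $3f$, and put $h=g^k$.

Suppose $3\mid k$. The class of the semisimple part $s$ of $h$ is then stable under triality. So $s$ has the same trace on the three $8$-dimensional modules of $\mathrm{Spin}_8$. This trace and the adjoint trace lie in $\F_q$. The four traces determine a semisimple class, and every such set of values is attained in $G_2(q)$. Hence $s$ is conjugate in $\mathrm{Spin}_8$ to an element of $G_2(q)$, and $|s|\le q^2+q+1$.

If $h\ne s$, then $s$ is not regular, so $|s|\le q+1$. The list of orders now gives $|h|\le q^2+q+1$ in all cases. Lemma \ref{basic}(1) with $m=3$ yields $d\le14f(q^2+q+1)<q^5-q^3$.

Suppose $k>1$ and $3\nmid k$, and write $q=q_0^k$. Descent to ${}^3D_4(q_0)$ gives $|h|\le2q_0^4$. So $d\le14(k-1)q_0^4<q^5-q^3$.

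Thus $g\in L$. Let $q\ge4$. If $g$ is regular semisimple, then $d\le3(N-1)<q^5-q^3$. Otherwise $N$ divides an element order divisible by $r$. Then $N^*\le r(q^3+1)/2$, and again $7N^*<q^5-q^3$.

Finally let $q=3$, so $N\le104$. If $N$ is odd, then $N\in\{21,39\}$ and $d\le182<216$. If $N$ is even, then $g^{N/2}$ inverts a long root subgroup $R$, since $L$ has one class of involutions. As $R$ is the centre of an extraspecial group $3^{1+8}$, both non-trivial $R$-eigenspaces have dimension at least $81$. Lemma \ref{basic}(3) gives $N\ge162$.
\end{proof}

\section{Proof of the Main Theorem}

(1) Suppose first that $N$ is a prime power. Under our assumptions on $L$, \cite[Lemmas 2.10 and 8.1]{DMPZ} show that no involution is almost cyclic. For $N>2$, \cite[Theorem 9.1]{DMPZ} shows that $\phi|_L$ is a Weil representation of one of the stated groups.

If $N$ is not a prime power, we must refute $(*)$. For the groups of Section \ref{LUS} this is done by Lemmas \ref{A1}, \ref{A2} and \ref{ten}. For the other classical groups it is done by Lemmas \ref{ten}, \ref{sp46} and \ref{O}. For the exceptional groups it is done by Lemmas \ref{E1} and \ref{E2}.

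\smallskip
(2) By Lemma \ref{inner} we may assume $g\in A_d$. If $L$ is linear, Lemma \ref{linear} gives (a). If $L$ is unitary or symplectic and $g\in H/Z$, Lemmas \ref{single}(1), \ref{suff} and \ref{nec} show that $\phi(g)$ is almost cyclic exactly in cases (b) and (c).

There remains $g\in\PCSp_{2n}(q)\setminus\PSp_{2n}(q)$. Such an element interchanges the two Weil modules of each degree, so $\phi|_L$ has two constituents. By Lemma \ref{red}, $\phi(g)$ is almost cyclic if and only if $g^2$ is cyclic on a constituent. By Lemmas \ref{single}(1), \ref{suff} and \ref{nec}, this is condition (d). \qed

\end{document}
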